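\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tV}{\widetilde V}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\re}{Re}

\title[The Schwartz and MacPherson classes]{A direct proof that the Schwartz and MacPherson classes coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from the two definitions, we prove that the Chern classes attached to a singular complex variety by M.-H.~Schwartz are those of R.~MacPherson. The comparison comes down to two straight-line homotopies in a coordinate chart.
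\end{abstract}

\maketitle

\section{Introduction}

In 1965 Marie-H\'el\`ene Schwartz \cite{S65} attached Chern classes to a singular variety embedded in a complex manifold, by counting the singular points of certain frames tangent to the strata of a Whitney stratification, called \emph{radial}. In 1974 Robert MacPherson \cite{M} attached a homology class $c_*(\alpha)$ to every constructible function $\alpha$, by means of Chern--Mather classes and the local Euler obstruction. He proved that $c_*$ commutes with proper push-forward, as conjectured by Deligne and Grothendieck. Brasselet and Schwartz then showed that the two constructions agree.

\begin{theorem}[\cite{BS}]\label{main}
Let $X$ be a closed analytic subvariety of a complex manifold $M$. Alexander duality carries the Schwartz classes of $X$, which lie in $H^*(M,M\setminus X;\Z)$, to the components of $c_*(\one_X)\in H_*(X;\Z)$.
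\end{theorem}

The main step in \cite{BS} is the \emph{proportionality theorem}: lifting a radial frame to the Nash bundle multiplies its index by the local Euler obstruction. Brasselet, Seade and Suwa \cite{BSS} shortened this step. They treat a single vector field first, appealing to the existence of a stratified homotopy between it and a multiple, in the sense of chains, of an outward field. A second argument reduces frames to that case. Aluffi and Brasselet \cite{AB} take another route, which rests on resolution of singularities, on the naturality of $c_*$, and on Schwartz's theorem that any two radial frames are homotopic near the boundary of a stratum.

The proof below uses none of these results. It needs the Whitney conditions, Thom classes and duality. Like \cite{BS} and \cite{BSS}, to which it is closest, it compares a radial frame with the Euler field $x\mapsto x$. The new point is to let the \emph{base point} of a vector move during the comparison. Once each vector has been slid from its base point to its tip, the frame has become the Euler field composed with a map whose degree is the index. This treats all frames at once, and no stratified homotopy has to be constructed.

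In Section~\ref{functorial} we describe $c_*(\alpha)$ by a cohomology class, supported on the vectors normal to the strata, such that
\begin{itemize}
\item its pull-back by the zero section gives $c_*(\alpha)$;
\item its pull-back by the Euler field centered at $a$ is $\alpha(a)$.
\end{itemize}
This is a topological form of the known description of $c_*$ by conormal cycles (see \cite{Sa}, \cite{K}, \cite[\S2]{ST}, and \cite{LZ} for indices of vector fields in these terms); we prove what we need of it. In Section~\ref{schwartz} we pull the same class back by a radial frame and obtain the Schwartz cycle.

\section{A description of the functorial Chern classes}\label{functorial}

Coefficients are integers, and homology is Borel--Moore homology. Let $m=\dim_\C M$. We fix a Hermitian metric on $M$ and any complex analytic Whitney stratification of $X$ with connected strata, and we count $M\setminus X$ as one more stratum. Sums over strata or simplices are locally finite.

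\subsection{}
Let $\Pi_x$ be the orthogonal projection of $T_xM$ onto the tangent space of the stratum through $x$. By Whitney's condition (a), the set
$$\Lambda=\{(x,\xi)\in TM : x\in X,\ \Pi_x\xi=0\}$$
is closed.

Let $a$ be a point of a stratum $S\subset X$ of dimension $k$. A holomorphic chart is \emph{adapted} at $a$ if $a=0$, $S=\C^k\times 0$, and the metric is the standard one at $a$. In such a chart we write points and vectors as $x=x'+x''$, with $x'\in\C^k\times 0$ and $x''\in 0\times\C^{m-k}$. The \emph{Euler field} is $\rho(x)=(x,x)\in TM$.

\begin{lemma}\label{whitney}
As $x\to a$, we have $\Pi_x\xi=\xi+o(|\xi|)$, uniformly over the vectors $\xi$ with $\xi''=x''$. In particular, if the chart is small enough, then $(x,\xi)\notin\Lambda$ whenever $\xi''=x''$ and $\xi\ne0$.
\end{lemma}

\begin{proof}
Condition (a) gives $\Pi_x\xi'=\xi'+o(|\xi'|)$. Condition (b), applied to the secant joining $x'\in S$ to $x$, gives $\Pi_xx''=x''+o(|x''|)$. Add the two.
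\end{proof}

\subsection{}
We recall the definition of $c_*$ from \cite{M}. Let $V\subset X$ be an irreducible subvariety of dimension $n$. Its Nash blow-up $\nu:\tV\to V$ is the closure of the set of tangent spaces at smooth points of $V$, in the Grassmann bundle of $TM$. It carries a tautological bundle $E\subset\nu^*TM$ of rank $n$. In a chart around a point $b$, with Euclidean norm $\|\cdot\|$, the form $d\|x-b\|^2$ gives a section of the real dual of $E$, which we identify with $E$ by the metric. Near $\nu^{-1}(b)$ this section vanishes only on $\nu^{-1}(b)$. Its localized Euler class, evaluated on $[\tV]$, is the \emph{local Euler obstruction} $\Eu_V(b)$. This integer is $1$ at smooth points of $V$ and $0$ off $V$. The map $c_*$ is the additive map defined by
$$c_*(\Eu_V)=\nu_*\bigl(c(E)\cap[\tV]\bigr).$$
We write $c_i(\alpha)$ for the component of $c_*(\alpha)$ in $H_{2i}(X)$.

Fix $r\ge1$. As is usual in the study of degeneracy loci, we shall regard $r$ vector fields as one section of the bundle
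$$\cT=TM\boxtimes\mathcal O(1)\quad\text{over } M\times P,\qquad P=\mathbb P^{r-1}.$$
Being stable under complex scalars, $\Lambda$ determines a closed subset $\Lambda_P\subset\cT$. Over the affine chart $\C^{r-1}=\{\lambda_r=1\}$ of $P$ we have $(\cT,\Lambda_P)=(TM,\Lambda)\times\C^{r-1}$. Over this chart, therefore, any class $\tau\in H^{2m}(\cT,\cT\setminus\Lambda_P)$ is the pull-back of a unique class $\tau_0\in H^{2m}(TM,TM\setminus\Lambda)$.

\begin{defin}
Let $o$ be a point of an oriented topological $2m$-manifold $W$, and let $\varphi:W\to TM$ be a continuous map with $\varphi^{-1}(\Lambda)\subset\{o\}$. The \emph{multiplicity} of $\varphi$ at $o$ with respect to $\tau$ is
$$\mu(\varphi)=\varphi^*\tau_0\in H^{2m}(W,W\setminus\{o\})=\Z.$$
\end{defin}

The map $\varphi$ need not be a vector field. The multiplicity depends only on its germ at $o$, and is invariant under homotopies which avoid $\Lambda$ away from $o$. Precomposing $\varphi$ with a map germ of local degree $e$ multiplies it by $e$.

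\begin{theorem}\label{crit}
Let $\alpha:X\to\Z$ be constant on the strata. There is a class $\tau\in H^{2m}(\cT,\cT\setminus\Lambda_P)$ such that:
\begin{enumerate}
\item[(i)] the pull-back $0^*\tau\in H^{2m}((M,M\setminus X)\times P)$ by the zero section, integrated over $P$, is Alexander dual to $c_{r-1}(\alpha)$;
\item[(ii)] $\mu(\rho)=\alpha(a)$, for every $a\in X$ and every chart adapted at $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first construct $\tau$ for the function $\Eu_V$, where $V$ is the closure of a stratum of $X$. Write $\nu$ also for the map $\tV\times P\to M\times P$, and split
$$\nu^*\cT=F\oplus N,\qquad F=E\boxtimes\mathcal O(1),\quad N=E^\perp\boxtimes\mathcal O(1).$$
By condition (a), each fiber of $E$ over a point $x\in V$ contains the tangent space of the stratum through $x$. So the natural proper map $j:N\to\cT$ has its image in $\Lambda_P$. The real dimensions of the total spaces $N$ and $\cT$ differ by $2m$, and we define $\tau$ by duality:
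$$\tau\cap[\cT]=j_*[N]\in H_*(\Lambda_P).$$

Let $s$ be a section of $\cT$ over an open set $O\subset M\times P$, and write $\nu^*s=(s_F,s_N)$. We claim that
\begin{equation}\label{pull}
s^*\tau\cap[O]=\nu_*\bigl(e(F,s_F)\cap[\nu^{-1}O]\bigr)\quad\text{in } H_*(s^{-1}\Lambda_P),
\end{equation}
where $e(F,s_F)$ is the Euler class localized by $s_F$. Indeed, work over $O$, and let $\gamma$ be the Thom class of $\cT$ translated by $s$, so that $\gamma\cap[\cT]=s_*[O]$. Then
$$s_*(s^*\tau\cap[O])=(\tau\cup\gamma)\cap[\cT]=j_*(j^*\gamma\cap[N]).$$
Now $j^*\gamma$ is the localized Euler class of the section $\eta\mapsto(-s_F,\eta-s_N)$ of $F\oplus N$ pulled back to $N$. It is thus the product of $e(F,s_F)$ and the Thom class of $N$ translated by $s_N$. The second factor caps $[N]$ to the graph of $s_N$, a copy of $\nu^{-1}O$. Projecting to $O$ gives \eqref{pull}.

For $s=0$ the Euler class is $\sum_i c_{n-i}(E)\,c_1(\mathcal O(1))^i$, where $n=\dim V$. Its integral over $P$ is $c_{n-r+1}(E)$, which proves (i).

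For (ii) we may take $r=1$, because over $\C^{r-1}$ the whole construction is a product. Let $S$ be the stratum of $a$. For $b\in S$ near $a$, put $\rho_b(x)=(x,x-b)$, and note that $(x-b)''=x''$. On a small enough chart, the vector $x-b$ lies within $\frac14|x-b|$ of its image under $\Pi_x$, by Lemma~\ref{whitney}. It also lies within $\frac14|x-b|$ of the gradient of $\frac12\|x-b\|^2$, since the metric is standard at $a$. Hence, for $x\ne b$, no vector on the segment from $x-b$ to this gradient is orthogonal to a fiber of $E$ over $x$. So $\Eu_V(b)$ can be computed from the projection of $\rho_b$ to $E$, and \eqref{pull} reads
$$\mu(\rho_b)=\Eu_V(b).$$
Taking $b=a$ gives (ii). Letting $b$ vary, we see by homotopy invariance that $\Eu_V$ is constant on $S$.

The functions $\Eu_{\overline S}$ are therefore constant on strata, and their matrix with respect to the functions $\one_S$, ordered by dimension, is unitriangular. So $\alpha$ is an integer combination of them, and the same combination of the cycles $j_*[N]$ defines the required class.
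\end{proof}

\section{The Schwartz classes}\label{schwartz}

\subsection{}
We recall Schwartz's construction (\cite{S65}, \cite{S00}; see also \cite{BS} and \cite[Chapters 2 and 10]{book}). Let $1\le r\le\dim X+1$ and $p=m-r+1$. Choose a triangulation of $M$ compatible with the strata. Let $d_\sigma$ be the cell dual to an oriented simplex $\sigma$, oriented so that $d_\sigma\cdot\sigma=+1$. The cellular cochains carried by the cells $d_\sigma$ with $\sigma\subset X$ compute $H^*(M,M\setminus X)$, and Alexander duality sends a $2p$-cocycle $z$ to the cycle $\sum_\sigma z(d_\sigma)\,\sigma$.

A radial frame $v=(v_1,\dots,v_r)$ is defined on the part $B$ of the dual $2p$-skeleton which lies in some neighborhood of $X$. It is built stratum by stratum, in order of increasing dimension. We use only the following two features of the construction.

\smallskip
(1) The fields $v_i$ are continuous and tangent to the strata. They are linearly independent outside a closed discrete set of \emph{singular points} $a\in X$, each interior to a $2p$-cell. At such a point $v_r$ vanishes, while $v_1,\dots,v_{r-1}$ remain independent.

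\smallskip
(2) Near a singular point $a$ of a stratum $S$, the frame is the \emph{radial extension} of its restriction to $S$. That is, it is the parallel extension, with the transversal field $g$ added to the last vector:
$$v_i(x)=L_xv_i(\pi x)\quad(i<r),\qquad v_r(x)=L_xv_r(\pi x)+g(x).$$
Here $\pi$ is a local retraction of $B$ onto $B\cap S$. The linear map $L_x:T_{\pi x}S\to T_xM$ transports a vector to $x$ and makes it tangent to the strata, by projections glued with a partition of unity. It tends to the inclusion of $T_aS$ as $x\to a$. The field $g$ vanishes on $S$, and is obtained in the same way from the gradient of the squared distance to $S$. Off $S$ it points away from $S$: in an adapted chart, its angle with $x''$ is bounded by a constant less than $\pi/2$.

\smallskip
For a singular point $a\in d_\sigma$, choose an adapted chart and put
$$w(x,\lambda)=\lambda_1v_1(x)+\dots+\lambda_{r-1}v_{r-1}(x)+v_r(x)\in\C^m,$$
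for $(x,\lambda)$ near $o=(a,0)$ in $d_\sigma\times\C^{r-1}$. This is a map between spaces of real dimension $2m$, and it vanishes only at $o$. The \emph{index} $I(v,a)$ is the local degree of $v_r$ taken modulo the span of $v_1,\dots,v_{r-1}$. Since $\lambda$ parametrizes that span complex linearly,
$$I(v,a)=\deg_o w.$$
The \emph{Schwartz class} in $H^{2p}(M,M\setminus X)$ is the class of the cochain
$$d_\sigma\longmapsto\sum_{a\in d_\sigma}I(v,a).$$

Property (2) will enter only through the following inequality.

\begin{lemma}\label{outward}
As $(x,\lambda)\to o$, we have $\re\langle w,x''\rangle\ge-o(1)\,|w|\,|x''|$.
\end{lemma}

\begin{proof}
Write $w=u+g(x)$, where $u=L_xw(\pi x,\lambda)$. Then $u''=o(|u|)$, so $\langle u,x''\rangle=o(|u|\,|x''|)$. The angle of $g(x)$ with $T_aS$ is bounded below, so $|u|=O(|w|)$. Finally, $\re\langle g(x),x''\rangle\ge0$.
\end{proof}

\subsection{}
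Let $\alpha$ and $\tau$ be as in Theorem~\ref{crit}. The expression $\sum_{i=1}^r\lambda_iv_i(x)$ defines a section $\bar v$ of $\cT$ over $B\times P$. A vector both tangent and normal to a stratum is zero, so $\bar v$ meets $\Lambda_P$ only at the points $(a,[0:\dots:0:1])$ with $a$ singular. Near such a point it is given by the map
$$\varphi_a(x,\lambda)=(x,w(x,\lambda))\in TM.$$
Thus the integral of $\bar v^*\tau$ over $P$ is represented in $H^{2p}(B,B\setminus X)$ by the cochain $d_\sigma\mapsto\sum_{a\in d_\sigma}\mu(\varphi_a)$.

On the other hand, the sections $t\bar v$, $0\le t\le1$, all avoid $\Lambda_P$ over $B\setminus X$. Hence $\bar v^*\tau=0^*\tau$ in $H^{2m}((B,B\setminus X)\times P)$. By excision, $H^{2p}(B,B\setminus X)$ is the group of all $2p$-cochains carried by the cells $d_\sigma$, $\sigma\subset X$, modulo coboundaries. So by Theorem~\ref{crit}(i), our cochain differs by a coboundary from a cocycle dual to $c_{r-1}(\alpha)$. In other words,
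\begin{equation}\label{cycle}
c_{r-1}(\alpha)=\Bigl[\sum_{\sigma}\sum_{a\in d_\sigma}\mu(\varphi_a)\,\sigma\Bigr]\in H_{2r-2}(X),
\end{equation}
where $\sigma$ runs over the $(2r-2)$-simplices of $X$. Theorem~\ref{main} follows by taking $\alpha=\one_X$ in \eqref{cycle} and in the next lemma.

\begin{lemma}\label{slide}
At every singular point, $\mu(\varphi_a)=\alpha(a)\,I(v,a)$.
\end{lemma}

\begin{proof}
In the adapted chart, put
$$\xi(x,\lambda)=w(x,\lambda)'+x''.$$
This map is continuous and vanishes at $o$. It has no other zero nearby: if $x''=0$, then $w$ is tangent to $S$, and so $\xi=w$. We join $\varphi_a=(x,w)$ to $(x,\xi)$, and then to $(\xi,\xi)$, by the homotopies
$$\bigl(x,\ (1-t)w+t\xi\bigr)\qquad\text{and}\qquad\bigl((1-t)x+t\xi,\ \xi\bigr),\qquad 0\le t\le1.$$
Let us check that both avoid $\Lambda$ for $(x,\lambda)\ne o$ close to $o$.

By Lemma~\ref{outward}, and because the metric is standard at $a$,
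$$\re\langle w,\xi\rangle=\re\langle w,w'\rangle+\re\langle w,x''\rangle\ge-o(1)\,|w|\,|\xi|.$$
By Lemma~\ref{whitney}, $\Pi_x\xi=\xi+o(|\xi|)$. So $w$ and $\Pi_x\xi$ are nonzero and make an angle of at most $\pi/2+o(1)$. Since $\Pi_xw=w$, we get
$$\Pi_x\bigl((1-t)w+t\xi\bigr)=(1-t)w+t\,\Pi_x\xi\ne0.$$
The first homotopy therefore avoids both $\Lambda$ and the zero section. In particular, $\deg_o\xi=\deg_ow=I(v,a)$.

In the second homotopy, the base point $y=(1-t)x+t\xi$ stays close to $a$ and satisfies $y''=x''=\xi''$. So $(y,\xi)\notin\Lambda$ by Lemma~\ref{whitney}.

The final map $(\xi,\xi)$ is $\rho\circ\xi$. By Theorem~\ref{crit}(ii),
\[\mu(\varphi_a)=\mu(\rho\circ\xi)=\mu(\rho)\,\deg_o\xi=\alpha(a)\,I(v,a).\qedhere\]
\end{proof}

\begin{remark}
We did not assume that Schwartz's cochain is a cocycle, or that its class is independent of the stratification, the triangulation and the frame. Both facts follow from the proof. For $\alpha=\Eu_V$, Lemma~\ref{slide} is a form of the proportionality theorem of \cite{BS}. For $\alpha=\one_S$, together with \eqref{cycle}, it shows that the singular points lying in a stratum $S$ contribute exactly $c_*(\one_S)$, which is the identity on which \cite{AB} is built.
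\end{remark}

\end{document}
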